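\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}

\title[A short proof of the Connes character formula]{A short proof of the Connes character formula for locally compact spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connes' character formula expresses the value of the Chern character on a Hochschild cycle as a singular trace. Sukochev and Zanin proved it for non-unital spectral triples, for every normalised trace on $\cL_{1,\infty}$ and every cycle which admits a local unit.

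We give a short proof of their theorem. The hypothesis on the spectral triple is unchanged, and no local unit is needed. The algebraic part of the proof reduces to the fact that a multi-affine polynomial which vanishes on the hyperplane $z_1+\dots+z_p=0$ is a constant multiple of $z_1+\dots+z_p$. The analytic part is a direct comparison of eigenvalue sums with truncated traces. Heat asymptotics, $\zeta$-functions, operator integrals and Tauberian theorems are not used.
\end{abstract}

\maketitle

\section{Introduction}

The Chern character of a $p$-dimensional spectral triple $(\A,H,D)$ is defined through the phase $F$ of $D$, which is difficult to compute with. Connes' character formula \cite{Connes-book,Connes-95} shows that on Hochschild cycles one can work with $D$ itself. Suppose for the moment that $\ker D=0$. Let $\Gamma$ be the grading, let $\partial(a)=[D,a]$, and put
\begin{align*}
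\Ch(a_0\otimes\dots\otimes a_p)&=\tfrac12\Tr\big(\Gamma F[F,a_0][F,a_1]\cdots[F,a_p]\big),\\
\Omega(a_0\otimes\dots\otimes a_p)&=\Gamma a_0\,\partial(a_1)\cdots\partial(a_p).
\end{align*}
For unital $\A$ and a Hochschild cycle $c$, the formula says that every Dixmier trace of $\Omega(c)(1+D^2)^{-p/2}$ equals $\Ch(c)$.

When $\A$ has no unit, the resolvent of $D$ need not be compact, and the usual ways of computing singular traces do not apply. Sukochev and Zanin \cite{SZ} overcame this by a long argument. Our purpose is to obtain their result, in a stronger form, by elementary means.

\subsection{The main results}

The notation is explained in Section \ref{prelim}. We work under \cite[Hypothesis 1.2.1]{SZ}, which reads as follows.

\begin{hyp}\label{hyp}
Let $p\geq1$ be an integer and let $(\A,H,D)$ be a spectral triple. We assume that:
\begin{enumerate}[{\rm (i)}]
\item the triple is smooth;
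\item $x(D+i)^{-p}\in\cL_{1,\infty}$ for every $x\in\A\cup\partial(\A)$;
\item $\|\delta^k(x)(D+it)^{-p-1}\|_1=O(t^{-1})$ as $t\to\infty$, for every $x\in\A\cup\partial(\A)$ and every $k\geq0$.
\end{enumerate}
\end{hyp}

The operator $D$ may have a kernel, and the parity of the triple may differ from that of $p$. Throughout the paper,
\[
\Theta=1+|D|,\qquad E_t=\chi_{[1,t]}(\Theta),\quad t\geq1.
\]
Our first result is an asymptotic for the ordinary trace.

\begin{thm}\label{trunc thm}
Assume Hypothesis \ref{hyp}. For every Hochschild cycle $c\in\A^{\otimes(p+1)}$,
\[
\Tr\big(\Omega(c)(1+D^2)^{-p/2}E_t\big)=p\,\Ch(c)\log t+O(1),\quad t\to\infty.
\]
\end{thm}

From it we deduce the character formula.

\begin{thm}\label{main thm}
Assume Hypothesis \ref{hyp}. For every Hochschild cycle $c\in\A^{\otimes(p+1)}$ and every normalised trace $\varphi$ on $\cL_{1,\infty}$,
\[
\varphi\big(\Omega(c)(1+D^2)^{-p/2}\big)=\Ch(c).
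\]
\end{thm}

The main theorem of Sukochev and Zanin \cite[Theorem 1.2.5]{SZ} is the special case in which $c=\sum_j a_0^j\otimes\dots\otimes a_p^j$ is \emph{local}, meaning that some positive $\phi\in\A$ satisfies $\phi a_0^j=a_0^j$ for all $j$. By Theorem \ref{eigen thm} below, their eigenvalue formula also extends to all cycles.

\begin{cor}
In the setting of Theorem \ref{main thm},
\[
\sum_{k=0}^n\lambda\big(k,\Omega(c)(1+D^2)^{-p/2}\big)=\Ch(c)\log n+O(1),\quad n\to\infty.
\]
\end{cor}

We pass from Theorem \ref{trunc thm} to Theorem \ref{main thm} by the following criterion. The projections in it may have infinite rank, which is why no local unit is needed.

\begin{thm}\label{meas thm}
Let $Q_n$, $n\geq1$, be orthogonal projections on $H$. Let $X_j,Y_j$, $1\leq j\leq m$, be bounded operators, and suppose that each operator $Z$ among them satisfies
\begin{equation}\label{split}
\|ZQ_n\|_1=O(n^{1/2}),\qquad \|Z(1-Q_n)\|_\infty=O(n^{-1/2}).
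\end{equation}
Then $T=\sum_jY_jX_j^*$ belongs to $\cL_{1,\infty}$. If, for some $\gamma\in\mathbb C$,
\[
\sum_j\Tr(Y_jQ_nX_j^*)=\gamma\log n+O(1),
\]
then $\varphi(T)=\gamma$ for every normalised trace $\varphi$ on $\cL_{1,\infty}$.
\end{thm}

\subsection{Context of this paper}

In the unital case, proofs of the character formula are given in \cite[Section 10.4]{GVF}, \cite{BF} and \cite{CPRS1}. Carey, Rennie, Sukochev and Zanin \cite{CRSZ} passed from Dixmier traces to all normalised traces. The formula is also treated in the monograph \cite{LMSZ}.

In the non-unital case, Higson's argument \cite{Higson} gives a formula in terms of residues of $\zeta$-functions. As explained in \cite{SZ,CR}, it has a gap in the passage to Dixmier traces. The note of Carey and Rennie \cite{CR} covers semifinite triples, which we do not consider. It is short because it quotes from the memoir \cite{CGRS} the identification of the resolvent cocycle with the Chern character. Its singular trace formula concerns certain Dixmier traces, and requires further conditions on the cycle.

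The closest work is \cite{SZ}. Its proof has two parts, and we replace both.

The first part expands $\Omega(c)$ into $2^p$ terms and compares them through several families of Hochschild coboundaries, in order to reach a heat trace asymptotic. Mismatched parity and non-invertible $D$ then need separate arguments. We instead apply one identity to the operators $F\Theta^{z_1},\dots,F\Theta^{z_p}$ with integer exponents. The $2^p$ terms become the coefficients of a polynomial in the exponents, and this polynomial is determined by its zeros. The argument is the same for every $p$ and for both parities, and $D$ is never perturbed.

The second part of \cite{SZ} uses the local unit to replace $(1+D^2)^{-1/2}$ by a compact operator. It compares the two resulting $\zeta$-functions by double operator integrals and applies a Tauberian theorem, with the cases $p=1,2$ treated apart. All of this is replaced by Theorem \ref{meas thm}. The heat trace and $\zeta$-function theorems of \cite{SZ} are of independent interest; we neither use nor reprove them.

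Several ingredients are borrowed. The splitting of $\partial(a)$ in Lemma \ref{F lemma}, the case $z=0$ of Proposition \ref{key prop}, and the plan of reducing $\Omega(c)$ to a term containing a single $\delta$ come, with other regularisations, from \cite{GVF,CPRS1,CRSZ,SZ}. Doubling is used as in \cite{CPRS1,SZ}. The spaces $\Psi^m$ are a small part of the calculus of Connes and Moscovici \cite{CM95}, in a non-unital form modelled on \cite{CGRS}. The operators $F|D|^z$ are familiar from the homotopy between $D$ and $F$ in \cite{CM93,Higson,CPRS2}. The predecessors of Theorem \ref{meas thm} are the theory of modulated operators \cite{KLPS} and \cite[Lemma 8]{CRSZ}, where the truncation is by spectral projections of a compact operator. Condition \eqref{split} is suggested by real interpolation between $\cL_1$ and the bounded operators. We have not found the polynomial argument or Theorem \ref{meas thm} in the literature.

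\subsection{Structure of the paper}

\begin{itemize}
\item Section \ref{prelim} gives the definitions and the one algebraic identity that we need. It also states Theorem \ref{eigen thm}, the only result we quote beyond basic operator theory.
\item Section \ref{trunc section} proves Theorem \ref{trunc thm}.
\item Section \ref{meas section} proves Theorems \ref{meas thm} and \ref{main thm}.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Operators, ideals and traces}

Let $H$ be a separable infinite-dimensional Hilbert space. We write $\|\cdot\|_\infty$ for the operator norm and $\|\cdot\|_1$ for the norm of the trace class $\cL_1$. For $k\geq0$, let $\mu(k,T)$ be the distance in operator norm from $T$ to the operators of rank at most $k$. For compact $T$ these numbers are the singular values, and $\lambda(k,T)$, $k\geq0$, denote the eigenvalues, listed with algebraic multiplicity in order of non-increasing modulus. The ideal $\cL_{q,\infty}$ consists of those $T$ with $\mu(k,T)=O(k^{-1/q})$. A product of two elements of $\cL_{2,\infty}$ lies in $\cL_{1,\infty}$.

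A \emph{trace} on $\cL_{1,\infty}$ is a linear functional $\varphi$ with $\varphi(ST)=\varphi(TS)$ for all $T\in\cL_{1,\infty}$ and all bounded $S$. No continuity is assumed. It is \emph{normalised} if it takes the value $1$ on $\mathrm{diag}(1,\frac12,\frac13,\dots)$. The following standard result is also a starting point of \cite{CRSZ,SZ}; see \cite[Theorems 5.7.6 and 10.1.3]{LSZ}.

\begin{thm}\label{eigen thm}
Let $T\in\cL_{1,\infty}$ and $\gamma\in\mathbb C$. Then $\varphi(T)=\gamma$ for all normalised traces $\varphi$ if and only if $\sum_{k=0}^n\lambda(k,T)=\gamma\log n+O(1)$.
\end{thm}

For Theorem \ref{main thm} we need only the ``if'' part, and only for self-adjoint $T$.

\subsection{Spectral triples}\label{triple subsection}

A \emph{spectral triple} $(\A,H,D)$ consists of a $*$-algebra $\A$ of bounded operators on $H$ and a self-adjoint operator $D$. Each $a\in\A$ is required to preserve $\mathrm{dom}(D)$, to have a bounded commutator $\partial(a)=[D,a]$, and to make $a(D+i)^{-1}$ compact. An \emph{even} triple carries a self-adjoint unitary $\Gamma$ which commutes with $\A$ and anticommutes with $D$; in this case we put $\varepsilon=-1$. For an \emph{odd} triple we put $\Gamma=1$ and $\varepsilon=1$. In both cases $\Gamma$ commutes with $\Theta$.

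Let $\delta(x)=[|D|,x]=[\Theta,x]$. The triple is \emph{smooth} if every $x\in\A\cup\partial(\A)$ preserves each $\mathrm{dom}(D^k)$ and all the operators $\delta^k(x)$ are bounded. Algebraic identities below are identities between linear maps of the dense subspace $H_\infty=\bigcap_k\mathrm{dom}(D^k)$. We identify a bounded map with its extension to $H$.

The Chern character is defined as in \cite{SZ}. Let $\Pi$ be the projection onto $\ker D$. On $H\oplus H$ put
\[
\tilde a=a\oplus0,\quad \tilde D=D\oplus(-D),\quad\tilde\Gamma=\Gamma\oplus\varepsilon\Gamma,\quad
\tilde F=\begin{pmatrix}\mathrm{sgn}(D)&\Pi\\ \Pi&-\mathrm{sgn}(D)\end{pmatrix}.
\]
We call this the \emph{double} of the triple. The operator $\tilde F$ is a self-adjoint unitary commuting with $|\tilde D|=|D|\oplus|D|$. Moreover $\tilde D=\tilde F|\tilde D|$ and $\tilde\Gamma\tilde F=\varepsilon\tilde F\tilde\Gamma$.

\begin{defi}
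The linear maps $\ch$ and $\Ch$ on $\A^{\otimes(p+1)}$ are given by
\[
\ch(a_0\otimes\dots\otimes a_p)=\tilde\Gamma\tilde F[\tilde F,\tilde a_0]\cdots[\tilde F,\tilde a_p],\qquad \Ch(c)=\tfrac12\Tr(\ch(c)).
\]
\end{defi}

We check in Subsection \ref{F subsection} that $\ch(c)$ is of trace class. If $\ker D=0$, this is the definition given in the introduction.

\subsection{Hochschild cycles}

Tensor products are algebraic. A \emph{Hochschild cycle} is an element $c\in\A^{\otimes(p+1)}$ with $bc=0$, where
\begin{align*}
b(a_0\otimes\dots\otimes a_p)={}&\sum_{k=0}^{p-1}(-1)^ka_0\otimes\dots\otimes a_ka_{k+1}\otimes\dots\otimes a_p\\
&+(-1)^pa_pa_0\otimes a_1\otimes\dots\otimes a_{p-1}.
\end{align*}
We write $c=\sum a_0\otimes\dots\otimes a_p$. A sum without an index always runs over the finitely many terms of $c$. The cycle condition will be used only through the next lemma.

\begin{lem}\label{cycle lemma}
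Let $c$ be a Hochschild cycle over the algebra of a smooth triple, and let $S_1,\dots,S_{p-1},S$ be linear maps of $H_\infty$. For each term of $c$ put $\eta=\Gamma a_0[S_1,a_1]\cdots[S_{p-1},a_{p-1}]$. Then
\[
\sum\eta[S,a_p]=\sum[\eta S,a_p].
\]
\end{lem}

\begin{proof}
Let $\psi$ be the linear map $a_0\otimes\dots\otimes a_{p-1}\mapsto\eta$. For $1\leq k\leq p$ put
\[
U_k=\Gamma a_0[S_1,a_1]\cdots[S_{k-1},a_{k-1}]\,a_k\,[S_k,a_{k+1}]\cdots[S_{p-1},a_p],
\]
so that $U_p=\eta a_p$. By the Leibniz rule, and since $\Gamma$ commutes with $a_p$,
\[
\psi(b(a_0\otimes\dots\otimes a_p))=U_1+\sum_{k=1}^{p-1}(-1)^k(U_k+U_{k+1})+(-1)^pa_p\eta=(-1)^{p-1}[\eta,a_p].
\]
Hence $\sum[\eta,a_p]=0$. It remains to note that $[\eta S,a_p]=\eta[S,a_p]+[\eta,a_p]S$.
\end{proof}

\section{Asymptotic of the truncated trace}\label{trunc section}

In this section Hypothesis \ref{hyp} is in force, and all $O$-estimates are uniform in $t\geq1$.

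\subsection{Operators of order $m$}\label{order subsection}

\begin{defi}
Let $\cS$ be the space of linear maps $x:H_\infty\to H_\infty$ such that, for every $k\geq0$, the operator $\delta^k(x)$ is bounded and
\[
\|\delta^k(x)E_t\|_1=O(t^p).
\]
For $m\in\mathbb Z$ put $\Psi^m=\cS\Theta^m$.
\end{defi}

\begin{lem}\label{order lemma}
Let $m,n,k\in\mathbb Z$ and $x,y\in\cS$.
\begin{enumerate}[{\rm (i)}]
\item $\A\cup\partial(\A)\subset\cS$.
\item $\Psi^m$ is stable under $\delta$, and under left and right multiplication by bounded operators commuting with $\Theta$. In particular $\Psi^{m-1}\subset\Psi^m$.
\item $\Theta^k\Psi^m\subset\Psi^{m+k}$, and $[\Theta^k,x]\in k\delta(x)\Theta^{k-1}+\Psi^{k-2}$.
\item $\Psi^m\Psi^n\subset\Psi^{m+n}$, and $x\Theta^m\cdot y\Theta^n\in xy\Theta^{m+n}+\Psi^{m+n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\|(D+it)^{p+1}E_t\|_\infty\leq(2t)^{p+1}$, assertion (i) follows from parts (i) and (iii) of Hypothesis \ref{hyp}. Assertion (ii) is immediate from the definition.

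For (iii), put $\sigma(T)=\Theta T\Theta^{-1}$ and $N(T)=\delta(T)\Theta^{-1}$. Then $\sigma=1+N$ and $\sigma^{-1}(T)=T-\Theta^{-1}\delta(T)$. By (ii), the maps $\sigma^{\pm1}$ preserve every $\Psi^m$, which gives the first claim. Also $N$ lowers the order by one, that is, it maps every $\Psi^m$ into $\Psi^{m-1}$. Summing the identity $\sigma^{j+1}-\sigma^j=\sigma^jN$ over $j$ shows that $\sigma^k-1$ lowers the order by one for every $k\in\mathbb Z$. Hence $\sigma^jN-N$ lowers it by two, and summing again shows that $\sigma^k-1-kN$ lowers it by two. Now use $[\Theta^k,x]=(\sigma^k(x)-x)\Theta^k$.

Finally, $\cS$ is an algebra by the Leibniz rule, and $x\Theta^my\Theta^n=x\sigma^m(y)\Theta^{m+n}$ with $\sigma^m(y)\in y+\Psi^{-1}$. This gives (iv).
\end{proof}

Let $m\leq0$ and $T=x\Theta^m\in\Psi^m$, and let $f$ be a bounded Borel function on $[1,\infty)$. Put $I_n=[2^n,2^{n+1})$. We have $\|x\chi_{I_n}(\Theta)\|_1=O(2^{np})$, and therefore
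\begin{equation}\label{dyadic}
\|Tf(\Theta)\|_1\leq C_T\sum_{n\geq0}2^{n(m+p)}\sup_{I_n}|f|,
\end{equation}
with $C_T$ independent of $f$. This is the source of all trace norm estimates in this section. We regularise traces by means of
\[
r_t=(t+\Theta)^{-1},\qquad h_t=t^2r_t^2.
\]

\begin{lem}\label{estimate lemma}
The following estimates hold.
\begin{enumerate}[{\rm (i)}]
\item If $T\in\Psi^{-p-1}$, then $T\in\cL_1$ and $\|T(1-h_t)\|_1=O(t^{-1/2})$.
\item If $T\in\Psi^{1-p}$ and $j\geq2$, then $\|Tr_t^j\|_1=O(t^{1-j})$.
\item If $T\in\Psi^{-p}$, then $\|T(h_t-E_t)\|_1=O(1)$, and
\[
t\frac{d}{dt}\Tr(Th_t)=2t^2\,\Tr(T\Theta r_t^3)=O(1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Apply \eqref{dyadic}. For (i), use $f=1$ and then $0\leq1-h_t\leq(2\Theta/t)^{1/2}$. For (ii), use $\sum_n2^n(t+2^n)^{-j}=O(t^{1-j})$. For the first part of (iii), use $|h_t-E_t|\leq2\min\{\Theta/t,\,t/\Theta\}$.

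For the second part of (iii), write $Th_t=T\Theta^{-1}\cdot\Theta h_t$. The first factor is of trace class, and the second is continuously differentiable in operator norm. We have $t\frac{d}{dt}h_t=2t^2\Theta r_t^3$, and (ii) applies to $T\Theta$.
\end{proof}

\subsection{Commutators with $F\Theta^k$}\label{F subsection}

The double of the triple again satisfies Hypothesis \ref{hyp}. Passing to it replaces $\Omega(c)$ by $\Omega(c)\oplus0$, and so does not change the trace in Theorem \ref{trunc thm}. For the rest of Section \ref{trunc section} we work with the double and omit the tildes. Thus $F$ is a self-adjoint unitary commuting with $\Theta$, and
\[
D=F|D|,\qquad \Gamma F=\varepsilon F\Gamma.
\]
Put $F_k=F\Theta^k$ for $k\in\mathbb Z$, and $L(a)=[F,a]\Theta$ for $a\in\A$.

\begin{lem}\label{F lemma}
For $a\in\A$ and $k\in\mathbb Z$ we have $L(a)\in\cS$ and $[F,a]\in\Psi^{-1}$. Moreover,
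\begin{align*}
\partial(a)&\in L(a)+F\delta(a)+\Psi^{-1},\\
[F_k,a]&\in\big(L(a)+kF\delta(a)\big)\Theta^{k-1}+\Psi^{k-2}.
\end{align*}
\end{lem}

\begin{proof}
Since $D=F\Theta-F$, we have $\partial(a)=L(a)+F\delta(a)-[F,a]$. The operators $\partial(a)$, $F\delta(a)$ and $[F,a]$ lie in $\cS$, so $L(a)$ does too. Hence $[F,a]=L(a)\Theta^{-1}\in\Psi^{-1}$, and the first inclusion follows. For the second, write $[F_k,a]=[F,a]\Theta^k+F[\Theta^k,a]$ and apply Lemma \ref{order lemma}(iii).
\end{proof}

In particular $\ch(c)\in\Psi^{-p-1}\subset\cL_1$, so $\Ch(c)$ is well defined.

\subsection{Using the cycle condition}

Fix a Hochschild cycle $c$. For $z\in\mathbb Z^p$ with $z_1+\dots+z_p=0$, put
\begin{align*}
\omega_z&=\sum\Gamma a_0[F_{z_1},a_1]\cdots[F_{z_{p-1}},a_{p-1}]\,[F_{z_p},a_p],\\
\nu_z&=\sum\Gamma a_0[F_{z_1},a_1]\cdots[F_{z_{p-1}},a_{p-1}]\,F_{z_p}\delta(a_p)\Theta^{-1}.
\end{align*}
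Both operators lie in $\Psi^{-p}$, by Lemmas \ref{order lemma} and \ref{F lemma}.

\begin{prop}\label{key prop}
For every such $z$,
\[
\Tr(\omega_zh_t)=t\frac{d}{dt}\Tr(\nu_zh_t)+O(t^{-1}).
\]
In particular, $\Tr(\omega_zh_t)=O(1)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{cycle lemma} with $S_k=F_{z_k}$ and $S=F_{z_p}h_t$. The operator $Z=\eta F_{z_p}$ lies in $\Psi^{1-p}$, so $\eta S=Zh_t$ is of trace class by Lemma \ref{estimate lemma}(ii). Hence $\Tr[\eta S,a_p]=0$. Since $[S,a_p]=[F_{z_p},a_p]h_t+F_{z_p}[h_t,a_p]$, we obtain
\begin{equation}\label{exact}
\Tr(\omega_zh_t)=-t^2\sum\Tr\big(Z[r_t^2,a_p]\big).
\end{equation}

Write $r=r_t$. Repeated use of $rx=xr-r\delta(x)r$ gives
\begin{equation}\label{expansion}
\begin{split}
-[r^2,a_p]&=r\delta(a_p)r^2+r^2\delta(a_p)r\\
&=2\delta(a_p)r^3-2r\delta^2(a_p)r^3-r^2\delta^2(a_p)r^2.
\end{split}
\end{equation}
For $(i,j)=(1,3)$ and $(i,j)=(2,2)$, Lemma \ref{estimate lemma}(ii) yields
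\[
\|Zr^i\delta^2(a_p)r^j\|_1\leq\|Z\Theta^{p-1}\|_\infty\,\|r^i\|_\infty\,\|\Theta^{1-p}\delta^2(a_p)r^j\|_1=O(t^{-i}\,t^{1-j})=O(t^{-3}).
\]
Substituting \eqref{expansion} into \eqref{exact}, we get
\[
\Tr(\omega_zh_t)=2t^2\,\Tr(\nu_z\Theta r_t^3)+O(t^{-1}).
\]
Both assertions now follow from Lemma \ref{estimate lemma}(iii).
\end{proof}

Let $V$ be the vector space of complex functions on $[1,\infty)$ modulo bounded functions. Define a linear map
\[
\tau:\Psi^{-p}\to V,\qquad \tau(T)=\text{the class of the function }t\mapsto\Tr(Th_t).
\]
It vanishes on $\Psi^{-p-1}$, because these operators are of trace class. The second assertion of Proposition \ref{key prop} says that $\tau(\omega_z)=0$. This is enough to reduce $\Omega(c)$ to the single operator $\nu_0$.

\begin{lem}\label{poly lemma}
We have $\tau(\Omega(c)\Theta^{-p})=p\,\tau(\nu_0)$.
\end{lem}

\begin{proof}
For arbitrary $z\in\mathbb Z^p$ put
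\[
\Phi(z)=\tau\Big(\sum\Gamma a_0\prod_{k=1}^p\big(L(a_k)+z_kF\delta(a_k)\big)\cdot\Theta^{-p}\Big),
\]
with the factors ordered by increasing $k$. This is a polynomial with coefficients in $V$, of degree at most one in each variable. Lemma \ref{F lemma} and Lemma \ref{order lemma}(iv) show that
\begin{align*}
\Phi(1,\dots,1)&=\tau(\Omega(c)\Theta^{-p}),\\
\Phi(0,\dots,0,1)-\Phi(0,\dots,0)&=\tau(\nu_0),\\
\Phi(z)&=\tau(\omega_z)=0\quad\text{if }z_1+\dots+z_p=0.
\end{align*}

Write $\Phi(z)=A(z')+z_pB(z')$, where $z'=(z_1,\dots,z_{p-1})$. The third line says that
\[
A(z')=(z_1+\dots+z_{p-1})B(z'),\quad z'\in\mathbb Z^{p-1}.
\]
Both $A$ and $B$ have degree at most one in each $z_k$. Comparing the coefficients of $z_k^2$, we see that $B$ does not depend on $z_k$. Thus $B$ is constant, and $B=\tau(\nu_0)$ by the second line. Therefore $\Phi(z)=(z_1+\dots+z_p)\tau(\nu_0)$, and the first line completes the proof.
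\end{proof}

The first assertion of Proposition \ref{key prop}, taken at $z=0$, computes $\tau(\nu_0)$.

\begin{lem}\label{chern lemma}
We have $\tau(\nu_0)=\Ch(c)\log t$ in $V$.
\end{lem}

\begin{proof}
Put $\kappa=(-1)^{p-1}\varepsilon$. We use the relations $F[F,a_0]=a_0-Fa_0F$ and $\Gamma F=\varepsilon F\Gamma$, and the fact that $F$ anticommutes with every $[F,a]$. They give
\[
\ch(c)=\omega_0+\kappa F\omega_0F.
\]
Since $F$ commutes with $h_t$, Lemma \ref{estimate lemma}(i) yields
\[
(1+\kappa)\Tr(\omega_0h_t)=\Tr(\ch(c)h_t)=2\Ch(c)+O(t^{-1/2}).
\]
Insert Proposition \ref{key prop} on the left and integrate from $1$ against $dt/t$. The result is
\begin{equation}\label{integrated}
(1+\kappa)\tau(\nu_0)=2\Ch(c)\log t\quad\text{in }V.
\end{equation}

Now recall that $\nu_0=\sum\Gamma a_0[F,a_1]\cdots[F,a_{p-1}]F\delta(a_p)\Theta^{-1}$. Conjugation by $F$ multiplies $\Gamma$ by $\varepsilon$ and each $[F,a_k]$ by $-1$. It fixes $a_0$ and $\delta(a_p)$ modulo $\Psi^{-1}$, because $[F,a_0]$ and $[F,\delta(a_p)]=\delta([F,a_p])$ lie in $\Psi^{-1}$. Hence $F\nu_0F\in\kappa\nu_0+\Psi^{-p-1}$, and
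\[
\tau(\nu_0)=\tau(F\nu_0F)=\kappa\,\tau(\nu_0).
\]
So the left side of \eqref{integrated} equals $2\tau(\nu_0)$, whatever the sign of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trunc thm}]
By Lemmas \ref{poly lemma} and \ref{chern lemma},
\[
\Tr(\Omega(c)\Theta^{-p}h_t)=p\,\Ch(c)\log t+O(1).
\]
By Lemma \ref{estimate lemma}(iii), we may replace $h_t$ by $E_t$. Finally, $(1+D^2)^{-p/2}-\Theta^{-p}$ is the product of $\Theta^{-p-1}$ and a bounded function of $\Theta$. Hence $\Omega(c)\big((1+D^2)^{-p/2}-\Theta^{-p}\big)$ lies in $\Psi^{-p-1}\subset\cL_1$, and we may replace $\Theta^{-p}$ by $(1+D^2)^{-p/2}$.
\end{proof}

\section{Universal measurability and the character formula}\label{meas section}

\subsection{A criterion in terms of truncated traces}

\begin{proof}[Proof of Theorem \ref{meas thm}]
If $Z$ satisfies \eqref{split}, then
\[
\mu(n,Z)\leq\mu(n,ZQ_n)+\|Z(1-Q_n)\|_\infty\leq n^{-1}\|ZQ_n\|_1+O(n^{-1/2})=O(n^{-1/2}).
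\]
So all $X_j$ and $Y_j$ lie in $\cL_{2,\infty}$, and $T\in\cL_{1,\infty}$.

Put $T_n=\sum_jY_jQ_nX_j^*$. Exchanging $X_j$ with $Y_j$ turns $T$ and $T_n$ into their adjoints. Hence the real and imaginary parts of $T$ satisfy the assumptions of the theorem, with $2m$ terms and with the constants $\Re\gamma$ and $\Im\gamma$. We may therefore suppose that $T=T^*$.

Let $P_n$ be the projection onto the span of orthonormal eigenvectors of $T$ belonging to $\lambda(0,T),\dots,\lambda(n-1,T)$. Enlarge this span by adding, for each $j$, orthonormal eigenvectors of $|Y_j^*|$ belonging to its $n$ largest eigenvalues. The projection $G_n\geq P_n$ onto the enlarged space has rank at most $(m+1)n$, and
\begin{align*}
\|(1-G_n)Y_j\|_\infty&\leq\mu(n,Y_j)=O(n^{-1/2}),\\
\|G_nY_j\|_1&\leq\sum_{k<(m+1)n}\mu(k,Y_j)=O(n^{1/2}).
\end{align*}
Now
\[
G_nT-T_n=\sum_j\Big(G_nY_j\cdot(1-Q_n)X_j^*-(1-G_n)Y_j\cdot Q_nX_j^*\Big).
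\]
In each product on the right, one factor is $O(n^{1/2})$ in trace norm and the other is $O(n^{-1/2})$ in operator norm. Thus $\|G_nT-T_n\|_1=O(1)$. Also,
\[
\|(G_n-P_n)T\|_1\leq(m+1)n\,\|(1-P_n)T\|_\infty=(m+1)n\,\mu(n,T)=O(1).
\]
It follows that
\[
\sum_{k=0}^{n-1}\lambda(k,T)=\Tr(P_nT)=\Tr(T_n)+O(1)=\gamma\log n+O(1),
\]
and Theorem \ref{eigen thm} gives $\varphi(T)=\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{main thm}}

We return to the original triple, to which Subsection \ref{order subsection} applies. Let $c=\sum_ja_0^j\otimes\dots\otimes a_p^j$, and put
\[
x_j=\Gamma a_0^j,\qquad y_j=\partial(a_1^j)\cdots\partial(a_p^j),\qquad W=(1+D^2)^{-p/4}.
\]
Then $\Omega(c)=\sum_jx_jy_j$, and $x_j^*,y_j\in\cS$ by Lemma \ref{order lemma}. By Hypothesis \ref{hyp}(ii) we have $y_jW^2\in\cL_{1,\infty}$. Hence the trace property gives
\begin{equation}\label{rotate}
\varphi(\Omega(c)W^2)=\varphi\Big(\sum_jy_jW^2x_j\Big)=\varphi\Big(\sum_jY_jX_j^*\Big),
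\end{equation}
where $X_j=x_j^*W$ and $Y_j=y_jW$.

Since $W\leq2^{p/4}\Theta^{-p/2}$, the estimate \eqref{dyadic} with $m=0$ shows that every $x\in\cS$ satisfies
\[
\|xWE_t\|_1=O\Big(\sum_{2^n\leq t}2^{np/2}\Big)=O(t^{p/2}).
\]
Clearly also $\|xW(1-E_t)\|_\infty=O(t^{-p/2})$. So all $X_j$ and $Y_j$ satisfy \eqref{split} with $Q_n=E_{n^{1/p}}$. By Theorem \ref{trunc thm},
\[
\sum_j\Tr(Y_jQ_nX_j^*)=\Tr\big(\Omega(c)W^2E_{n^{1/p}}\big)=\Ch(c)\log n+O(1).
\]
Theorem \ref{meas thm} now shows that the right side of \eqref{rotate} equals $\Ch(c)$. \qed

\end{document}
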